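\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\EQ#1{\langle#1\rangle}

\title{Classification of integrable discrete equations of octahedron type without shift invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the consistent systems of scalar octahedron type equations on the root lattice $Q(A_N)$, $N\ge4$, allowing every octahedron to carry its own equation. A system that is not linearizable is point equivalent either to the discrete KP equation or to the Schwarzian KP equation modified along a set of hyperplanes with at most two directions. This gives a continuum of inequivalent systems, among them the five shift-invariant ones of Adler, Bobenko and Suris. Linear systems have a normal form built from three tau functions. They are determined by two-dimensional data, so their compatibility conditions do not form a 4D equation. This answers a question left open by the same authors.
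\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the family of three-dimensional lattice equations that contains the discrete KP (dKP) equation \cite{Hirota} and its Schwarzian version \cite{NCWQ}. Put
\[
\Lambda_s=\{n\in\Z^{N+1}:\ n_0+\dots+n_N=s\},\qquad Q(A_N)=\Lambda_0 .
\]
For $n\in\Lambda_{-2}$ and a set $I$ of four indices, the six points $n+e_i+e_j$ with distinct $i,j\in I$ form an octahedron $O(n,I)$. Indices denote shifts, so that $x_{ij}=x(n+e_i+e_j)$. An equation of octahedron type relates the six fields of one octahedron.

Adler, Bobenko and Suris \cite{ABS} classified such equations by multidimensional consistency. Their list is
\begin{align}
&x_{ij}x_{km}-x_{ik}x_{jm}+x_{im}x_{jk}=0\qquad(i<j<k<m),\tag{$\chi_1$}\label{h1}\\
&\frac{(x_{im}-x_{ij})(x_{jm}-x_{jk})(x_{km}-x_{ik})}{(x_{ij}-x_{jm})(x_{jk}-x_{km})(x_{ik}-x_{im})}=-1,\tag{$\chi_2$}\label{h2}\\
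&(x_{ik}-x_{ij})x_{im}+(x_{ij}-x_{jk})x_{jm}+(x_{jk}-x_{ik})x_{km}=0,\tag{$\chi_3$}\label{h3}\\
&\frac{x_{ik}-x_{ij}}{x_{im}}+\frac{x_{ij}-x_{jk}}{x_{jm}}+\frac{x_{jk}-x_{ik}}{x_{km}}=0,\tag{$\chi_4$}\label{h4}\\
&\frac{x_{ik}-x_{jk}}{x_{km}}=x_{ij}\Bigl(\frac1{x_{jm}}-\frac1{x_{im}}\Bigr).\tag{$\chi_5$}\label{h5}
\end{align}
The index $m$ is distinguished in \eqref{h3} and \eqref{h4}, and the indices $k,m$ in \eqref{h5}. By \cite[Theorem 21]{ABS}, the \emph{shift-invariant nonlinear} consistent systems on $Q(A_4)$ are the five quintuples
\begin{equation}\label{quint}
\chi_1^5,\qquad \chi_2^5,\qquad \chi_3^4\chi_2,\qquad \chi_4^4\chi_2,\qquad \chi_5^3\chi_4^2 .
\end{equation}
(We use the numbering of the arXiv version.) At the end of their proof the authors suggest that linear systems without shift invariance might be auxiliary linear problems for 4D equations, and leave this open.

We remove both restrictions. Throughout, $N\ge4$. By a \emph{4-cell} we mean one of the sets $\{n+e_i+e_j\}$, $n\in\Lambda_{-2}$ (a \emph{black} cell), or $\{n-e_i-e_j\}$, $n\in\Lambda_2$ (a \emph{white} cell), where $i\ne j$ run through a set $J$ of five indices. A 4-cell contains five octahedra.

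\begin{definition}
A \emph{system} assigns an equation $F=0$ to every octahedron of $Q(A_N)$. The functions $F$ are holomorphic germs at a common solution $x^0$ which is \emph{regular}: all six derivatives of each $F$ are nonzero at $x^0$. The system is \emph{consistent} if, on every 4-cell, three of the five equations imply the other two.
\end{definition}

This is the property of 4-cells on which the classification in \cite{ABS} rests. No relation between the equations on different octahedra is assumed beyond it. We classify modulo point transformations $x(n)\mapsto f(x(n),n)$, which are locally biholomorphic and may take values in $\C P^1$.

A \emph{wall} of direction $m$ is a hyperplane $n_m=s+\frac12$, $s\in\Z$. It \emph{cuts} a set of vertices if it separates two of them. The octahedron $O(n,I)$ is cut by four walls, one for each direction in $I$.

\begin{theorem}\label{main}
Every consistent system on $Q(A_N)$ is point equivalent to a system from exactly one of the following classes.
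\begin{itemize}
\item[\rm I.] Equation \eqref{h1} on all octahedra.
\item[\rm II.] A direction $m$ and an arbitrary sequence $w:\Z\to\{2,3,4\}$ are given. The octahedra cut by the wall $n_m=s+\frac12$ carry $(\chi_{w(s)})$. Those not involving the direction $m$ carry \eqref{h2}.
\item[\rm III.] Two directions $k<m$ are given, with an arbitrary nonempty set of \emph{active} walls in each. An octahedron carries
\begin{itemize}
\item \eqref{h2}, if no active wall cuts it;
\item \eqref{h4}, if only an active wall of direction $m$ cuts it;
\item \eqref{h4} for $1/x$, with $k$ distinguished, if only an active wall of direction $k$ cuts it;
\item \eqref{h5}, if two active walls cut it.
\end{itemize}
\item[\rm IV.] Linear systems.
\end{itemize}
All systems of classes {\rm I--III} are consistent. They are pairwise inequivalent, with two exceptions in class {\rm II}: the direction is irrelevant if $w\equiv2$, and if there is a largest $s$ with $w(s)\neq2$, then the values $3$ and $4$ at this $s$ give equivalent systems.
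\end{theorem}

For linear systems the natural equivalence is \emph{gauge} equivalence, that is, rescaling of the fields and of the equations. Let $\varepsilon_{ij}=\pm1$ be the sign of the term of \eqref{h1} that contains $x_{ij}$.

\begin{theorem}\label{linear}
A homogeneous linear system on $Q(A_N)$ is consistent if and only if it is gauge equivalent to
\begin{equation}\label{normal}
\sum_{\{i,j\}\subset I}\varepsilon_{ij}\,\tau_{km}\,\rho_k\rho_m\,\sigma_{ikm}\sigma_{jkm}\,x_{ij}=0,\qquad \{k,m\}=I\setminus\{i,j\},
\end{equation}
with nowhere vanishing functions $\rho,\tau,\sigma$ on $\Lambda_{-1},\Lambda_0,\Lambda_1$ that have the following property. For every index $a$, both products
\begin{equation}\label{products}
\tau(v)\,\sigma(v+e_a),\qquad \tau(v)\,\rho(v-e_a)
\end{equation}
satisfy \eqref{h1} on all octahedra $O(n,I)$ with $a\notin I$.
\end{theorem}

\begin{theorem}\label{plane}
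Let $\Pi\subset\mathbb R^{N+1}$ be the two-dimensional plane $\sum_i i^{\,p}n_i=0$, $p=0,\dots,N-2$. There is a number $r=r(N)$ such that two consistent linear systems which are gauge equivalent in the $r$-neighbourhood of $\Pi$ are gauge equivalent on the whole lattice. The gauge invariants of the 4-cells in the ball of radius $R$ about the origin are rational functions of $O(R^2)$ invariants of cells in this neighbourhood.
\end{theorem}

A 4D equation has on the order of $R^3$ free initial values in such a ball. Theorem \ref{plane} with $N=4$ therefore answers the question of \cite{ABS} in the negative.

\begin{remark}
The symmetry group of the lattice is countable, so classes II and III contain a continuum of systems that remain inequivalent modulo this group. For a shift-invariant system, $w$ is constant in class II and all walls of both directions are active in class III. This recovers \eqref{quint}, now for every $N$.
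\end{remark}

\begin{remark}
The choice $\rho=\sigma=1$ in \eqref{normal} gives the linearization of \eqref{h1} at a solution $\tau$. For $\tau=1$, one may take as $\rho$ and $\sigma$ two unrelated nowhere vanishing solutions of \eqref{h1}. Since dKP has two-dimensional initial data, the dimension of $\Pi$ cannot be lowered. We do not describe all solutions of the conditions on \eqref{products}.
\end{remark}

\begin{remark}
Besides the consistency of \eqref{quint}, we use two results of \cite{ABS}, stated in Section \ref{s:cited}. Other related work includes a classification of autonomous equations by hydrodynamic reductions \cite{FNR} and explicit solutions of \eqref{h2}--\eqref{h5} \cite{ATM}. In non-autonomous KP systems such as those of \cite{ZFSZ}, the lattice parameters vary but the type of the equation does not. The two-dimensional counterpart of our problem is Boll's classification of asymmetric quad-equations \cite{Boll}, where degenerate biquadratics play the part of our edges cut by active walls. Consistent linear quad-equations were studied by Atkinson \cite{Atkinson}. The proof of Theorem \ref{plane} adapts the half-space argument of Boyle and Lind \cite{BL}.
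\end{remark}

Section \ref{s:cons} collects facts about the lattice and about linear equations on a 4-cell. Section \ref{s:legs} determines what two adjacent equations have in common. Theorems \ref{main}, \ref{linear} and \ref{plane} are proved in Sections \ref{s:nonlin}, \ref{s:lin} and \ref{s:Y}, respectively.

\section{Multidimensional consistency}\label{s:cons}

\subsection{Cell structure of the lattice}

In a 4-cell we label the vertex $n\pm(e_i+e_j)$ by $ij$, and write $\EQ l$ for the octahedron whose labels avoid $l$. The reflection $n\mapsto-n$ interchanges black and white cells, so local statements need only be proved for black ones.

Triangles are black, $\{n+e_i,n+e_j,n+e_k\}$, or white, $\{n-e_i,n-e_j,n-e_k\}$. Each is cut by three walls and lies in $N-2\ge2$ octahedra. Two octahedra that share a white (black) triangle lie in a common black (white) 4-cell.

The Delaunay cells of $Q(A_N)$ are the faces of the arrangement of hyperplanes $n_i\in\Z$, and the 2-cells are the triangles. A set defined by integer bounds on the coordinates is therefore a convex union of cells. Hence its vertices are connected by edges, and a group-valued edge function that is trivial around all its triangles has a potential. We refer to this fact as \emph{simple connectivity}. It holds in every $\Lambda_s$.

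\begin{lemma}\label{chains}
Consider one of the following properties: {\rm(i)} to contain a given vertex; {\rm(ii)} to contain a given edge; {\rm(iii)} to contain a given vertex and be cut by a given wall; {\rm(iv)} to be cut by a given wall; {\rm(v)} the empty condition. Any two octahedra with this property are joined by a chain in which consecutive octahedra share a triangle with the same property.
\end{lemma}

\begin{proof}
The octahedra containing $v$ are $O(v-e_i-e_j,\{i,j,k,l\})$. They correspond to two disjoint pairs $\{i,j\}$, $\{k,l\}$. Replacing one of the four indices by an unused one gives an octahedron that shares a triangle with the first. This triangle contains $v$ and is cut by the walls of the three retained directions. It contains the edge from $v$ to $v-e_i+e_k$ if $i$ and $k$ are retained. An unused index always exists, so such moves connect any two choices of pairs, even when prescribed indices are kept in place. This proves (i)--(iii).

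The layer of vertices just below a wall is connected, and each of its edges lies in an octahedron cut by the wall. So (iv) follows from (iii). Likewise (v) follows from (i).
\end{proof}

\subsection{Linear equations on a 4-cell}

\begin{lemma}\label{five}
Let $\varphi_l=\sum\varphi_l^{ij}x_{ij}$, $l=0,\dots,4$, be linear forms such that $\varphi_l^{ij}\ne0$ exactly when $l\notin\{i,j\}$. They have rank $3$ if and only if, after rescaling the forms and the variables,
\begin{equation}\label{wedge}
\varphi_l=\sum\varepsilon_{ij}P_{km}x_{ij},\qquad \{i,j,k,m,l\}=\{0,\dots,4\},
\end{equation}
where the nonzero numbers $P_{ij}=P_{ji}$ satisfy the five relations \eqref{h1}. A quintuple of the form \eqref{wedge} has rank $3$ only if these relations hold. In the case of rank $3$, we have $P_{ij}=[ij]:=\det(z_i,z_j)$, $i<j$, for pairwise independent $z_i\in\C^2$, and
\begin{equation}\label{cr}
\frac{\varphi_k^{ai}\varphi_l^{aj}}{\varphi_l^{ai}\varphi_k^{aj}}=\frac{[ik][jl]}{[il][jk]}\ne1 .
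\end{equation}
\end{lemma}

\begin{proof}
Any three of the forms are independent, since each contains a variable absent from the other two. If the rank is $3$, the relations between the forms can be written as $\sum z_l\varphi_l=0$ with $z_l\in\C^2$. The $z_l$ are pairwise independent, for otherwise some relation would involve only three forms. The coefficient of $x_{ai}$ gives $z_j\varphi_j^{ai}+z_k\varphi_k^{ai}+z_l\varphi_l^{ai}=0$. So $\varphi_k^{ai}/\varphi_l^{ai}=-[jl]/[jk]$, which proves \eqref{cr}. It also shows that the $z_l$ determine the forms up to rescaling the variables.

The forms \eqref{wedge} are the components of the product $x\wedge P$ of two bivectors in $\C^5$. Their rank is $3$ if $P\wedge P=0$, and $5$ otherwise. For $P_{ij}=[ij]$, the identity $x\wedge P\wedge z=0$ shows that, after multiplication by $(-1)^l$, they satisfy the relations above.
\end{proof}

In a consistent system the five equations of a 4-cell define a manifold of dimension $7$, and the lemma applies to their differentials at each of its points. A combination of $\varphi_l,\varphi_a,\varphi_b$ without $x_{al}$ and $x_{bl}$ is a multiple of $\varphi_l$. Hence this manifold projects submersively onto the hypersurface of each octahedron.

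\subsection{Two lemmas on potentials}

Let $A$ be an abelian group. Write $T_i$ for the shift by $e_i$, and put $D_{ij}=T_i-T_j$. In both lemmas the lattice has at least five coordinates.

\begin{lemma}\label{cech}
Let $b_{ijk}:\Lambda_s\to A$ be alternating in the indices and depend only on $n_i,n_j,n_k$. If $b_{jkl}-b_{ikl}+b_{ijl}-b_{ijk}=0$, then $b_{ijk}=p_{ij}+p_{jk}+p_{ki}$, where $p_{ij}=-p_{ji}$ depends only on $n_i,n_j$.
\end{lemma}

\begin{proof}
Any four coordinates take independent values on $\Lambda_s$. We subtract expressions of the required form in three steps. The choice $p_{ij}=b_{0ij}|_{n_0=0}$ for $i,j\ge1$ removes all $b_{ijk}$ with $i,j,k\ge1$. After this, $b_{0ij}=b_{0i1}-b_{0j1}$ for $i,j\ge2$, and these are removed by $p_{0i}=b_{0i1}|_{n_1=0}$. Now $b_{01i}$ is the same for all $i\ge2$. So it depends only on $n_0,n_1$, and we take it as $p_{01}$.
\end{proof}

\begin{lemma}\label{potential}
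Let functions $\Gamma_{ij,kl}:\Lambda_{s-2}\to A$ be given for distinct $i,j,k,l$, and suppose that
\begin{gather}
\Gamma_{ij,kl}=-\Gamma_{ji,kl}=-\Gamma_{ij,lk},\qquad \Gamma_{ij,kl}+\Gamma_{jk,il}+\Gamma_{ki,jl}=0,\label{octa}\\
\Gamma_{ij,kl}+\Gamma_{ij,lm}+\Gamma_{ij,mk}=0,\qquad T_m\Gamma_{ij,kl}+T_k\Gamma_{ij,lm}+T_l\Gamma_{ij,mk}=0.\label{prism}
\end{gather}
Then $\Gamma_{ij,kl}=D_{ij}D_{kl}G$ for some $G:\Lambda_s\to A$.
\end{lemma}

\begin{proof}
Apply simple connectivity to the sublattices of $\Lambda_{s-1}$ with fixed $n_i,n_j$. By \eqref{prism} there are functions $E_{ij}=-E_{ji}$ with $D_{kl}E_{ij}=\Gamma_{ij,kl}$. Regard $E$ as a function on the edges of $\Lambda_s$. Its sums around black and white triangles are
\[
b_{ijk}=E_{ij}+E_{jk}+E_{ki},\qquad b'_{ijk}=T_kE_{ij}+T_iE_{jk}+T_jE_{ki}.
\]
By \eqref{octa}, $b'_{ijk}=T_lb_{ijk}$ for every $l\notin\{i,j,k\}$. Hence $b_{ijk}$ depends only on $n_i,n_j,n_k$, and Lemma \ref{cech} applies. Replacing $E_{ij}$ by $E_{ij}-p_{ij}$ preserves $D_{kl}E_{ij}$ and gives $b=b'=0$. Thus $E_{ij}=D_{ij}G$.
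\end{proof}

\section{Tripodal forms and their legs}\label{s:legs}

\subsection{Known results}\label{s:cited}

A \emph{tripodal form} of an equation has a face of the octahedron as its \emph{head}. It is an equivalent equation whose left-hand side is a sum of three \emph{legs} $a(x,y,z)$, one for each adjacent face. The \emph{base} $xz$ of a leg is an edge of the head. Its \emph{spike} $y$ is the third vertex of the adjacent face. In this section the subscripts $x,y,z$ denote derivatives.

\medskip\noindent
{\bf Fact A} \cite[Proposition 5]{ABS}. \emph{Fix an index $m$ in a 4-cell of a consistent system. There are holomorphic germs $a^{ij}(x_{im},x_{ij},x_{jm})=-a^{ji}$, with $\partial a^{ij}/\partial x_{ij}\ne0$, such that the equation on the octahedron with indices $i,j,k,m$ is $a^{ij}+a^{jk}+a^{ki}=0$.}

\medskip
The proof in \cite{ABS} involves a single cell and divides only by derivatives that are nonzero at a regular solution. It uses no shift invariance. Fact A shows that every equation of a consistent system has tripodal forms for all eight heads.

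\medskip\noindent
{\bf Fact B} \cite[Theorem 7 and Section 5.2]{ABS}. \emph{Number the vertices so that $i$ is opposite to $7-i$. Near a generic solution, an equation with eight tripodal forms is reduced by point transformations and symmetries of the octahedron to one of the following, whose legs are as shown.}
\[
\begin{array}{lll}
{\rm T}_1& x_1x_6+x_2x_5+x_3x_4=0& xyz\\[2pt]
{\rm T}_2& \text{equation }\eqref{h2}& \log\frac{x+y}{y+z}\\[2pt]
{\rm T}_3& \text{equation }\eqref{h3}& (x+z)y,\ \log\frac{x+y}{y+z},\ \log(x+y)\\[2pt]
{\rm T}_4& x_1x_6(x_2+x_3)^\gamma=x_4+x_5& xy,\ y(x+z)^{\gamma},\ y(x+z)^{1/\gamma},\ \log(x+y),\ y\\[2pt]
{\rm T}_5& x_1x_6=x_2+x_3+x_4+x_5& y,\ x(y+z)\\[2pt]
{\rm T}_6& x_1x_2x_3x_4=x_5+x_6& xyz,\ xy,\ y,\ y+\log(x+z),\ \log(x+y)\\[2pt]
{\rm T}_7& x_1+\dots+x_6=0& y
\end{array}
\]
Here $\gamma\neq0$, and the legs are listed up to point transformations, the flip $x\leftrightarrow z$, and
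\begin{equation}\label{legeq}
a\mapsto ca+\mu(x)+\nu(z),\qquad c\in\C^*.
\end{equation}

\subsection{The legs of a triangle}

A leg with given base and spike is unique up to \eqref{legeq}. Indeed, the differentials of two tripodal forms with the same head are proportional on the hypersurface. Comparing derivatives with respect to a spike shows that the factor depends only on the three variables of that leg. Two legs involve five independent variables and share only one, so the factor is a constant $c$. Then the second form minus $c$ times the first depends only on the head variables. It vanishes identically, and this gives \eqref{legeq}.

By Fact A, two octahedra that share a triangle have the same leg on it, for each choice of the spike. So \emph{every triangle of the lattice carries three legs, well defined up to \eqref{legeq}}.

The next statement is essentially \cite[Proposition 20]{ABS}. We give a proof that uses only two adjacent octahedra.

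\begin{proposition}\label{exclude}
Equations ${\rm T}_4$ with $\gamma\ne1$, ${\rm T}_5$ and ${\rm T}_6$ do not occur in a consistent system.
\end{proposition}

\begin{proof}
The legs with $a_{xz}\not\equiv0$ are $xyz$, $y(x+z)^\gamma$ with $\gamma\ne0,1$, $x(y+z)$ and $y+\log(x+z)$. They are distinguished by which of $a_{xyz}$, $(\log a_y)_{xz}$, $a_{xy}$, $a_{yz}$ vanish identically. Each of the last three occurs for just one of the three types in question. On a triangle that carries such a leg $a$, the equation $F=0$ satisfies, respectively,
\[
\frac{F_x}{F_z}=\frac{a_{xy}}{a_{yz}},\qquad \frac{F_y}{F_z}=\frac{a_{xy}}{a_{xz}},\qquad \frac{F_x}{F_z}=\frac{(\log b_z)_x}{(\log c_x)_z}.
\]
In the last formula $b$ and $c$ are the legs of the same triangle with spikes $z$ and $x$. Both equal $\log(x+z)$. All six ratios are $1$ in the coordinates of Fact B, and the identities are covariant under point transformations and \eqref{legeq}.

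A second octahedron through the triangle has the same legs. So it has the same type and the same ratio of derivatives. This contradicts \eqref{cr}.
\end{proof}

\begin{proposition}\label{coords}
Near the solution $x^0$ itself, each equation of a consistent system is point equivalent to \eqref{h1}, \eqref{h2}, \eqref{h3}, \eqref{h5} or ${\rm T}_7$, for a suitable choice of the distinguished indices.
\end{proposition}

\begin{proof}
Equation ${\rm T}_3$ singles out two opposite faces, that is, an index $m$. Equation ${\rm T}_4$ with $\gamma=1$ singles out two opposite edges, that is, a pair $k,m$, and is equivalent to \eqref{h5}. So the claim holds at a generic solution $q$ close to $x^0$.

Take a leg with spike $y$ and freeze its base variables at $q$. The result is holomorphic, with nonzero derivative, on a whole disc containing $x^0(y)$. In the remaining types it is an affine function of $M(Y)$ or of $\log M(Y)$, where $Y$ is the new coordinate and $M$ is a M\"obius transformation. Hence $Y$ extends to the disc as a locally biholomorphic map to $\C P^1$. By continuation, the new equation holds on the whole germ $F=0$.

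In affine charts the new equation is an irreducible multi-affine polynomial $\alpha Y+\beta$. If $\alpha$ vanished at $x^0$, then $\beta$ would vanish on the hypersurface germ $\alpha=0$, because $F=0$ is a graph over the other five variables. This is impossible for coprime $\alpha,\beta$. So $x^0$ is a regular solution of the new equation, and the two germs coincide.
\end{proof}

We call the coordinates of Proposition \ref{coords} \emph{normal}. The following data are attached to the equations \eqref{h2}, \eqref{h3}, \eqref{h5}.
\begin{itemize}
\item The \emph{active} walls: none for \eqref{h2}, the wall of direction $m$ for \eqref{h3}, and the walls of directions $k,m$ for \eqref{h5}.
\item A \emph{mark} at each vertex for each active wall. For \eqref{h3} it is $\infty$. For \eqref{h5} it is $\infty$ below and $0$ above the wall of direction $m$, and $0$ below and $\infty$ above the wall of direction $k$.
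\item On each edge not cut by an active wall, the identification of its two ends by equality of normal coordinates.
\end{itemize}

\begin{proposition}\label{triangle}
The legs of a face determine whether the equation is \eqref{h1}, ${\rm T}_7$, or one of \eqref{h2}, \eqref{h3}, \eqref{h5}. They determine the normal coordinates at its vertices up to scalings, affine maps and M\"obius maps, respectively. In the third case they also determine which of the walls cutting the face are active, the marks of these walls at its vertices, and the identifications along its edges.
\end{proposition}

\begin{proof}
Equation \eqref{h3} is itself tripodal for the two faces not cut by the active wall. Its other six forms are logarithms of relations such as
\[
\frac{x_{ik}-x_{ij}}{x_{jk}-x_{ij}}=\frac{x_{jm}-x_{km}}{x_{im}-x_{km}}.
\]
The forms of \eqref{h5} are obtained from
\[
x_{ik}-x_{jk}=x_{km}x_{ij}\bigl(x_{jm}^{-1}-x_{im}^{-1}\bigr)
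\]
by dividing by $x_{km}$, by dividing by $x_{ij}$, and by taking logarithms. We obtain five kinds of faces:
\[
\begin{array}{ll}
\text{face of }\eqref{h1}& y/(xz)\ \text{ for each spike }y,\\[2pt]
\text{face of }{\rm T}_7& y\ \text{ for each spike }y,\\[2pt]
\text{cut by no active wall}& \log\frac{y-x}{y-z}\ \text{ for each spike }y,\\[2pt]
\text{cut by one active wall}& \log(x-z),\ (x-z)y,\ \log(x-z)\ \text{ for the spikes }x,y,z,\\[2pt]
\text{cut by two active walls}& xy,\ \log y,\ z/y\ \text{ for the spikes }x,y,z.
\end{array}
\]
In the fourth row the wall does not cut $xz$. In the fifth row both walls cut $xz$. In these two rows the normal coordinates are inverted where necessary, so that the marks of the walls cutting the face are at $\infty$. The one exception is in the fifth row, where the wall separating $y$ from $z$ has the mark $y=0$.

Consider the condition $(\log a_y)_{xy}\not\equiv0$ for the leg with spike $y$. It holds for all edges $xy$ in the third row, for the uncut edge in the fourth, and for no other edge. In the first, second and fifth rows, $a_y$ depends on the base for three, zero and two of the legs, respectively. So the legs determine the row and the position of the active walls.

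Let $X(x),Y(y),Z(z)$ be other coordinates in which the legs have the same form. Compare the derivatives of the legs with respect to their spikes.
\begin{itemize}
\item In the first row $Y'/(XZ)=c/(xz)$, and similarly for the other spikes. So all three changes are scalings.
\item In the second row they are affine.
\item In the third row $X'Y'/(X-Y)^2=1/(x-y)^2$. Integration in $x$ shows that $X$ is a M\"obius map. Normalizing $X=x$ then gives $Y=y$, and likewise $Z=z$.
\item In the fourth row $(X-Z)Y'=c(x-z)$. So $Y$ is affine, and $X,Z$ are the same affine map.
\item In the fifth row $X'Y=cy$ and $Z'/Y=c'/y$. So $X,Z$ are affine and $Y$ is a scaling.
\end{itemize}
In each case the marks and identifications are preserved.
\end{proof}

\section{Classification of nonlinear systems}\label{s:nonlin}

We now prove Theorem \ref{main}. By Proposition \ref{triangle} and Lemma \ref{chains}(v), there are three exclusive possibilities: all equations are of type ${\rm T}_7$, all are of type \eqref{h1}, or all are of types \eqref{h2}, \eqref{h3}, \eqref{h5}. In the first case Lemma \ref{chains}(i) shows that the normal coordinates at each vertex agree up to affine maps. The system is then linear, and subtracting $x^0$ makes it homogeneous.

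\subsection{The dKP case}

Here the normal coordinates at each vertex agree up to scalings. Fixing them, we get \eqref{h1} with a nonzero coefficient $c_{ij|km}(n)$ in front of each product $x_{ij}x_{km}$.

These coefficients can be removed on any single 4-cell. Take its indices to be $0,\dots,4$. By Fact A, the four equations with the index $0$ are sums of legs $\kappa_{ij}x_{ij}/(x_{0i}x_{0j})$ with constants $\kappa_{ij}=-\kappa_{ji}$. Rescaling $x_{ij}$ gives $\kappa_{ij}=1$ for $i<j$, and the four equations become \eqref{h1}. They imply \eqref{h1} on $\EQ0$, which is therefore the fifth equation.

Put $\Gamma_{ij,kl}=\log(c_{ik|jl}/c_{il|jk})\in\C/2\pi\sqrt{-1}\,\Z$. Relations \eqref{octa} hold identically. Each relation \eqref{prism} involves only one 4-cell, and on that cell $\Gamma_{ij,kl}$ has the form $D_{ij}D_{kl}G$. So \eqref{prism} holds as well. Lemma \ref{potential} gives a global $G$, and $e^Gx$ satisfies \eqref{h1} on all octahedra.

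\subsection{Walls and chambers}

It remains to treat the third possibility. By Proposition \ref{triangle} and Lemma \ref{chains}(iv), a wall is active either for all the octahedra it cuts or for none. Three walls of different directions always cut a common octahedron, while an octahedron has at most two active walls. Hence \emph{the active walls have at most two directions}. They divide the lattice into \emph{chambers}.

By Proposition \ref{triangle} and Lemma \ref{chains}(i)--(iii), the following objects are independent of the octahedron used to define them:
\begin{itemize}
\item a projective line $\mathbb P_v$ in which $x(v)$ takes its values;
\item an isomorphism $\mathbb P_u\to\mathbb P_v$ for each edge $uv$ inside a chamber;
\item a mark on $\mathbb P_v$ for each active wall adjacent to $v$.
\end{itemize}
The isomorphisms compose to the identity around a triangle inside a chamber, since the triangle lies in one octahedron. Along an edge of the layer adjacent to a wall they preserve the mark of that wall, since the edge lies in an octahedron cut by it. Apply simple connectivity to a chamber and to its boundary layers. We find that all lines of a chamber are identified with one line, which carries one mark for each wall bounding the chamber.

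Choose a coordinate $x$ on the line of each chamber. Every octahedron inside a chamber then carries \eqref{h2}, by M\"obius invariance. An octahedron cut by one active wall carries \eqref{h3} in any coordinates that place the two marks of the wall at $\infty$. This is because \eqref{h3} is invariant under independent affine maps on the two sides of the wall.

\subsection{One direction}

Suppose all active walls have direction $m$. In each chamber place the mark of the upper wall at $\infty$. Place the mark of the lower wall at $0$ if it differs from the upper mark, and at $\infty$ if it coincides with it or there is no upper wall. An active wall now carries \eqref{h3} or \eqref{h4}, according as its mark in the chamber above is $\infty$ or $0$. This is class II.

\subsection{Two directions}

Suppose there are active walls of directions $k<m$. Denote the marks of a chamber by $m^+,m^-,k^+,k^-$, where $+$ refers to the upper wall. At least one mark of each direction is present. Two bounding walls of different directions cut a common octahedron. It has type \eqref{h5} and meets the chamber. Its marks give
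\[
m^+=k^-,\qquad m^-=k^+,\qquad m^+\ne k^+,\qquad m^-\ne k^-,
\]
whenever both sides exist. So we can place $m^+,k^-$ at $\infty$ and $m^-,k^+$ at $0$. All equations now have the form required in class III, except that \eqref{h5} contains a nonzero constant:
\begin{equation}\label{const}
x_{ik}-x_{jk}=c_{ij}\,x_{km}x_{ij}\bigl(x_{jm}^{-1}-x_{im}^{-1}\bigr).
\end{equation}

We claim that the constant depends only on the pair of walls. Consider a black cell with indices $i,j,l,k,m$ that is cut by both. Adding its three equations \eqref{const} gives
\[
c_{ij}x_{ij}(x_{jm}^{-1}-x_{im}^{-1})+c_{jl}x_{jl}(x_{lm}^{-1}-x_{jm}^{-1})+c_{li}x_{li}(x_{im}^{-1}-x_{lm}^{-1})=0.
\]
This must be the equation \eqref{h4} on $\EQ k$, so $c_{ij}=c_{jl}=c_{li}$. The reflection $n\mapsto-n$ preserves the form of all the equations and the constants, with $k$ and $m$ interchanged. So the same holds on white cells.

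The octahedra cut by both walls correspond to the edges of the lattice $Q(A_{N-2})$ in the remaining coordinates. The 4-cells cut by both correspond to its triangles. As $N-2\ge2$, any two edges are joined through triangles, and the claim follows.

The chambers form a rectangular grid, with one constant at each crossing of walls. Rescale the coordinate in each chamber by a factor $t$. This preserves \eqref{h2} and \eqref{h4}, and multiplies each constant by the alternating product of the four adjacent factors. Put $t=1$ on one row and one column of the grid. The other factors can then be chosen successively so that all constants become $1$. This is class III.

\subsection{Completing the classification}

In a system of class I, II or III, each 4-cell carries the same equations as a cell of one of the systems \eqref{quint}, possibly after permuting indices and replacing $x$ by $1/x$. Hence the system is consistent.

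Regular solutions exist. Take distinct numbers $a_i\ne0,1$. In classes I, II and III, respectively, one can use
\[
\prod_{i<j}(a_j-a_i)^{n_in_j},\qquad \prod_{i\ne m}a_i^{\eta(n_m)n_i},\qquad \prod_i a_i^{n_i},
\]
where $\eta=\pm1$ changes sign exactly at the walls with $w=3$.

Finally, the active walls and the coincidences of marks are determined by the legs, so they are invariant under point transformations. They determine a system of class III completely. In class II they determine every $w(s)$ except at an uppermost active wall. There, replacing $x$ by $1/x$ in the top chamber interchanges the values $3$ and $4$. Theorem \ref{main} is proved.

\section{Classification of linear systems}\label{s:lin}

\subsection{Gauge invariants}

Let $A=\C/2\pi\sqrt{-1}\,\Z$. Write a linear system as $\sum_{v\in O}\varepsilon\, e^{C(O,v)}x(v)=0$, with $C(O,v)\in A$ and $\varepsilon$ the sign of the vertex $v$ in $O$. A gauge transformation adds a term $\alpha(O)+\beta(v)$ to $C$. Call $C$ \emph{split} if on every 4-cell
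\begin{equation}\label{split}
C(\EQ l,ij)=\alpha_l+\beta_{ij}+P_{km}
\end{equation}
for some $A$-valued $\alpha$, $\beta$ and $P_{km}=P_{mk}$. Split functions form a group. By Lemma \ref{five}, consistent systems have split $C$.

The \emph{invariants} of $C$ are the quantities
\[
C(O,u)-C(O,v)-C(O',u)+C(O',v),
\]
where $O,O'$ share a triangle containing $u$ and $v$. We call an invariant black or white according to the 4-cell containing $O$ and $O'$.

\begin{lemma}\label{trivial}
If all invariants of $C$ vanish, then $C(O,v)=\alpha(O)+\beta(v)$.
\end{lemma}

\begin{proof}
By Lemma \ref{chains}(ii), $C(O,u)-C(O,v)$ depends only on the edge $uv$. Its sum around any triangle is zero, so it has a potential $\beta$.
\end{proof}

For $O=O(n,\{a,i,j,l\})$ put $r^a_{ij}(n;l)=C(O,n+e_a+e_i)-C(O,n+e_a+e_j)$. If $C$ is split, its black invariants are
\begin{equation}\label{gamma}
\gamma^a_{ij,kl}(n)=r^a_{ij}(n;l)-r^a_{ij}(n;k)=P_{ik}+P_{jl}-P_{il}-P_{jk},
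\end{equation}
where $P$ belongs to the black cell with base $n$ and indices $a,i,j,k,l$. The last expression shows that $\gamma^a$ satisfies \eqref{octa}, that $\gamma^a_{ij,kl}=\gamma^a_{kl,ij}$, and that
\begin{equation}\label{tele}
\gamma^m_{ij,kl}+\gamma^k_{ij,lm}+\gamma^l_{ij,mk}=0.
\end{equation}

\begin{lemma}\label{slices}
Let $C$ be split. For each $a$ there is $f^a:\Lambda_0\to A$ with $\gamma^a_{ij,kl}=D_{ij}D_{kl}f^a$. Moreover, for any four indices different from $a$ and any $v\in\Lambda_0$,
\begin{equation}\label{Ylog}
\sum_{\{i,j\}}\gamma^a_{ij,kl}(v-e_i-e_j)=0.
\end{equation}
The sum runs over the six pairs, each completed to an even permutation $(i,j,k,l)$ of the four indices.
\end{lemma}

\begin{proof}
Let $n\in\Lambda_{-3}$. Apply \eqref{split} in the white cell with base $n+e_a+e_j+e_k+e_l+e_m$ and indices $a,j,k,l,m$. It gives $r^a_{kl}(n+e_m;j)=\beta_{jl}-\beta_{jk}+P_{ak}-P_{al}$. Hence
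\begin{equation}\label{white}
r^a_{kl}(n+e_m;j)+r^a_{lm}(n+e_k;j)+r^a_{mk}(n+e_l;j)=0.
\end{equation}
Put $n=v-e_k-e_l-e_m$ and add \eqref{white} over the four choices of $j$, with $(k,l,m,j)$ even. The pair $\{k,l\}$ contributes $r^a_{kl}(\cdot\,;j)-r^a_{kl}(\cdot\,;m)=\gamma^a_{kl,mj}$ at $v-e_k-e_l$. This proves \eqref{Ylog}.

Let $N\ge5$. The first expression in \eqref{gamma} gives the first relation \eqref{prism} for $\gamma^a$. Subtracting from \eqref{white} the same identity with $i$ in place of $j$ gives the second. So Lemma \ref{potential} applies on each slice $n_a={\rm const}$.

Let $N=4$, and say $a=0$. By \eqref{octa} it suffices to solve
\[
D_{12}D_{34}f=\gamma^0_{12,34},\qquad D_{13}D_{42}f=\gamma^0_{13,42}
\]
on each slice. Multiply \eqref{Ylog} by $T_1T_2T_3T_4$ and eliminate $\gamma^0_{14,23}$. The result is
\[
D_{13}D_{42}\,\gamma^0_{12,34}=D_{12}D_{34}\,\gamma^0_{13,42}.
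\]
The two operators are coprime in the factorial ring $\Z[T_1^{\pm1},\dots,T_4^{\pm1}]$. Hence every integer relation between the left-hand sides of our equations is a combination of translates of this one, and so it holds for the right-hand sides. Since $A$ is divisible, the equations have a solution.
\end{proof}

\subsection{Three tau functions}

In this subsection $\rho,\tau,\sigma$ take values in $A$. At the vertex $ij$ of the octahedron $O(n,\{i,j,k,m\})$ define
\[
C_\tau=\tau_{km},\qquad C_\sigma=\sigma_{ikm}+\sigma_{jkm},\qquad C_\rho=\rho_k+\rho_m .
\]
The reflection $n\mapsto-n$ preserves the first form and interchanges the other two. On a black cell with index set $J$, these functions have the form \eqref{split} with
\begin{equation}\label{Ps}
P_{ij}=\tau_{ij},\qquad P_{ij}=s_{ij}:=\sigma_{J\setminus\{i,j\}},\qquad P_{ij}=0,
\end{equation}
respectively. For $C_\tau$ this is immediate, and $C_\rho(\EQ l,ij)=\sum_{p\in J}\rho_p-\rho_i-\rho_j-\rho_l$. For $C_\sigma$ it follows from
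\[
s_{il}+s_{jl}=s_{km}+d_i+d_j+d_l-s_{ij}-\sum_{p<q}s_{pq},\qquad d_p=\sum_{q\neq p}s_{pq}.
\]
Thus all three functions are split. Their black invariants $\gamma^a_{ij,kl}$ are $D_{ij}D_{kl}\tau$, $D_{ij}D_{kl}T_a\sigma$ and $0$. By reflection, the white invariants of $C_\sigma$ vanish.

\begin{proposition}\label{three}
Every split function is gauge equivalent to one of the form $C_\tau+C_\sigma+C_\rho$.
\end{proposition}

\begin{proof}
\emph{Black invariants.} Take $f^a$ from Lemma \ref{slices} and put
\[
u_{klm}=D_{kl}f^m+D_{lm}f^k+D_{mk}f^l .
\]
By \eqref{tele}, $D_{ij}u_{klm}=0$ for $i,j\notin\{k,l,m\}$. So $u_{klm}$ depends only on $n_k,n_l,n_m$. The alternating sum of $u$ over four indices vanishes identically, and Lemma \ref{cech} gives $u_{klm}=p_{kl}+p_{lm}+p_{mk}$.

Adding a function $g(n_k,n_l)$ to $f^k$ does not change $\gamma^k$. It changes $p_{kl}$ by $(T_l-1)g$. Solving $(T_l-1)g=-p_{kl}$ for each pair $k<l$, we achieve $u=0$.

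Now assign the value $f^k(v)-f^l(v)$ to the edge of $\Lambda_1$ from $v+e_l$ to $v+e_k$. The sum around a black triangle is zero, and the sum around a white one is $\pm u=0$. Hence $f^k-f^l=D_{kl}\sigma$ for some $\sigma$, and $\tau=f^k-T_k\sigma$ is independent of $k$. All black invariants of $C-C_\tau-C_\sigma$ vanish.

\emph{White invariants.} After the reflection, it remains to show that a split function with vanishing white invariants is gauge equivalent to some $C_{\sigma'}$. Let $\nu\in\Lambda_{-1}$. The octahedra $O(\nu-e_a,\{a,i,j,l\})$ with different $a$ share the black triangle $\{\nu+e_i,\nu+e_j,\nu+e_l\}$. So $r^a_{ij}(\nu-e_a;l)$ is independent of $a$, and the same is true of
\[
\Gamma_{ij,kl}(\nu):=\gamma^a_{ij,kl}(\nu-e_a).
\]
This function satisfies \eqref{octa}. It is a difference of a term depending on $l$ and the same term for $k$, so it satisfies the first relation \eqref{prism}. The second relation \eqref{prism} is \eqref{tele}. By Lemma \ref{potential}, $\Gamma_{ij,kl}=D_{ij}D_{kl}\sigma'$. Subtracting $C_{\sigma'}$ removes the black invariants and leaves the white ones equal to zero. Lemma \ref{trivial} completes the proof.
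\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By Lemma \ref{five} and Proposition \ref{three}, a consistent linear system is gauge equivalent to \eqref{normal}. Return to multiplicative notation, and let $\rho,\tau,\sigma$ be arbitrary nowhere vanishing functions. By \eqref{Ps}, on a black cell the system \eqref{normal} is gauge equivalent to \eqref{wedge} with $P_{ij}=\tau_{ij}\sigma_{J\setminus\{i,j\}}$. It is consistent there exactly when $P$ satisfies the five relations \eqref{h1}.

In the relation that omits $a$, we have $P_{ij}P_{km}=f_{ij}f_{km}$ with $f(v)=\tau(v)\sigma(v+e_a)$. This is the condition on the first product in \eqref{products}. White cells give the condition on the second, by reflection.
\end{proof}

\section{The Y-system and 4D equations}\label{s:Y}

For a consistent linear system, Lemma \ref{five} attaches five points $z_a\in\C P^1$ to each black cell $(n,J)$. The exponentials of its invariants are, up to fixed signs, the cross-ratios of these points. Let $h_a(n,J)$ be a cross-ratio of the four points other than $z_a$. For $J\setminus\{a\}=\{1,2,3,4\}$ and $h=[13][24]/([14][23])$, equation \eqref{Ylog} reads
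\[
h(v-e_1-e_2)\,h(v-e_3-e_4)=\frac{\bigl(1-h(v-e_1-e_3)\bigr)\bigl(1-h(v-e_2-e_4)\bigr)}{\bigl(1-h^{-1}(v-e_1-e_4)\bigr)\bigl(1-h^{-1}(v-e_2-e_3)\bigr)}.
\]
This is the Y-system discussed in \cite[Section 7]{ABS}; see \cite{KNS} for its relation to dKP. Thus each of the five cross-ratios obeys a 3D equation, although the five points have only two moduli. We use this overdetermination through three rules, in which $I=J\setminus\{a\}$.

\begin{itemize}
\item[(a)] Two of the five cross-ratios of five distinct points determine the others rationally.
\item[(b)] For $i,j\in I$, the Y-system expresses $h_a(n,J)$ rationally through the values $h_a(n+e_i+e_j-e_p-e_q,J)$ for the five other pairs $p,q\in I$.
\item[(c)] Let $b\notin J$, and write $J_i=(J\setminus\{i\})\cup\{b\}$. Then $h_a(n,J)$ is a rational function of the values $h_a(n,J_i)$ for any two $i\in I$. It is also a rational function of the values $h_a(n+e_i-e_b,J_i)$ for any two $i\in I$.
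\end{itemize}
To see (c), note that $h_a(n,J)$ is the cross-ratio defined on $O(n,I)$ by the solution $\tau\,T_a\sigma$ of \eqref{h1}. On the black and on the white cell with indices $I\cup\{b\}$ that contain this octahedron, the solution consists of the Pl\"ucker coordinates of five points. Rule (a) applies to those points.

\begin{proof}[Proof of Theorem \ref{plane}]
Define $\pi(n)=\sum_in_i\,(i,i^2,\dots,i^{N-2})\in\mathbb R^{N-2}$. On the hyperplane $\sum n_i=0$, the norm $|\pi|$ is comparable to the distance from $\Pi$.

For a unit vector $\omega$, the numbers $\omega_i=\langle\omega,\pi(e_i)\rangle$ are values of a nonconstant polynomial of degree at most $N-2$. So after the smallest and the largest are discarded, the remaining $N-1$ numbers are not all equal. By compactness there is $\delta>0$ with the following property. For every $\omega$ the indices split into sets $U,V$, each with at least two elements, such that
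\[
\omega_u-\omega_v\ge\delta\qquad(u\in U,\ v\in V).
\]

The black cell $(n,J)$ has centre $c=n+\frac25\sum_{i\in J}e_i$. Define its height as $\langle\omega,\pi(c)\rangle$. We claim that its invariants are rational functions of the invariants of nearby cells whose heights are smaller by at least $2\delta/5$. By (a), it suffices to prove this for two of the $h_a$.
\begin{itemize}
\item If $|J\cap U|$ is $2$ or $3$, there are three choices of $a$ for which $I$ has two elements in each of $U,V$. Apply (b) with $\{i,j\}=I\cap V$. The height drops by at least $\delta$.
\item If $|J\cap U|\ge4$, take any $a\in J\cap U$ and some $b\in V\setminus J$. Apply the first part of (c) with two indices $i\in I\cap U$. The height changes by $\frac25(\omega_b-\omega_i)\le-\frac25\delta$.
\item If $|J\cap U|\le1$, take any $a\in J\cap V$ and some $b\in U\setminus J$. Apply the second part of (c) with two indices $i\in I\cap V$. The height changes by $\frac35(\omega_i-\omega_b)\le-\frac35\delta$.
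\end{itemize}
This proves the claim.

The centres $c'$ of the cells used are at bounded distance from $c$. Let $K$ bound $|\pi(c')-\pi(c)|$. If $|\pi(c)|\ge r_0:=5K^2/(2\delta)$, choose $\omega=\pi(c)/|\pi(c)|$. Then
\[
|\pi(c')|^2\le|\pi(c)|^2-\tfrac45\delta|\pi(c)|+K^2\le\bigl(|\pi(c)|-\tfrac15\delta\bigr)^2 .
\]
Starting from a cell in the ball of radius $R$, we reach cells with $|\pi|<r_0$ after $O(R)$ steps of bounded length. These cells lie at bounded distance from $\Pi$ and within distance $O(R)$ of the origin. There are $O(R^2)$ of them. White cells are treated by reflection.

Thus the invariants near $\Pi$ determine all invariants. By Lemma \ref{trivial}, they determine the system up to gauge.
\end{proof}

\end{document}
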